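# A short proof that the seven-strand braid group is CAT(0)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeong proved that the braid group $B_7$ is CAT(0) by a case-by-case analysis of chains of noncrossing partitions. We replace this analysis by one count of diagonals in a polygon. We also replace the loop-shrinking part of the proof by a short argument with two retractions. The proof treats all $n\le 7$ together.

## 1. Introduction

Let $NC_n$ be the lattice of noncrossing partitions of $\{1,\dots,n\}$, with least element $\mathbf 0$ and greatest element $\mathbf 1$. Singletons count as blocks, and indices are read modulo $n$. The rank of a partition is $n$ minus its number of blocks. Let $|NC_n|$ be the orthoscheme complex of $NC_n$ and $X_n$ its diagonal link; both are recalled in §4.

**Known results.** Brady and McCammond [BM] conjectured that $|NC_n|$ is always CAT(0), and showed that this would make the braid groups CAT(0). They proved the conjecture for $n\le5$, Haettel, Kielak and Schwer [HKS] proved it for $n\le 6$, and Jeong [J] proved it for $n=7$. The general case remains open (see [DR]). To my knowledge, Jeong's is the only previous proof for $n=7$.

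Jeong's main theorem concerns chains $F$ in $NC_n\setminus\{\mathbf 0,\mathbf 1\}$. Let $F_i$ be the smallest non-singleton block that contains $i$ and occurs in a member of $F$. If there is none, put $F_i=\{1,\dots,n\}$. The theorem says that for $n=7$ there is no chain $F$ such that both $F$ and its dual satisfy four conditions I–IV. We need only the last two.

- **(III)** There are $P^+,P^-$, lying strictly between the same two consecutive members of $F\cup\{\mathbf 0,\mathbf 1\}$, and disjoint blocks $\sigma\in P^+$, $\tau\in P^-$ that cross.
- **(IV)** There is a maximal chain $C$ with $F_i\cap C_i\cap\{i-1,i+1\}=\emptyset$ for all $i$.

We prove the following two statements. The first implies [J, Theorem 1], and the second is the geometric conclusion of [J].

**Theorem A.** *For $n\le7$, no chain satisfies both* (III) *and* (IV).

**Theorem B.** *For $n\le 7$, the link $X_n$ is CAT(1), the complex $|NC_n|$ is CAT(0), and $B_n$ is a CAT(0) group.*

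**What is new.** The contribution is the proof. The argument in [J] (arXiv version) lists 58 chains and excludes them in 39 cases, using a lemma about 15 patterns of inclusions. It then deduces Theorem B from the lemmas of [HKS] on turning faces, universal points and apartments, together with Bowditch's theory of shrinkable loops.

Here Lemma 1 replaces the whole enumeration, and Lemma 4 replaces the shrinking of loops. Conditions I and II and duality are not needed. No lemma of [J] or [HKS] is used, and the cases $n\le6$ are not assumed. Theorem A is proved from the definitions in §§2–3. Theorem B also uses textbook metric geometry and the Brady–McCammond reduction, as listed in §4.1.

**Credit.** The embedding of $X_n$ in a building is due to [BM]. From [HKS] comes the plan of finding a point where a short loop turns in the building and comparing it with the opposite point of the loop. The relation between $X_n$ and even dissections of a $2n$-gon is due to McCammond [M]. The product subcomplex in Lemma 4 is closely related to the universal vertices of [HKS] and the boundary braids of [DMW].

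## 2. A lemma on polygons

Let $\Pi$ be a convex $2n$-gon. A *dissection* is a set $D$ of pairwise noncrossing diagonals that cuts $\Pi$ into *cells*, each with an even number of sides. Diagonals may share endpoints. A vertex of $\Pi$ is *$D$-free* if it lies on no diagonal of $D$. A cell is *large* if it has at least eight sides.

**Lemma 1.** *Let $n\le 7$, and let $D,E$ be dissections of $\Pi$. If $D$ has a large cell, then some vertex is both $D$-free and $E$-free.*

*Proof.* Adding diagonals creates no free vertices. So we may assume that the cells of $E$ are quadrilaterals, and that the cells of $D$ are one octagon and some quadrilaterals. Then
$$|E|=n-2\le5,\qquad |D|=n-4\le3 .$$
Suppose that no vertex is free for both.

Call a side of $\Pi$ a *tip* if both its ends are $E$-free. Distinct tips are disjoint, since three consecutive $E$-free vertices and their two neighbours would be five vertices of one cell. Moreover:

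$(*)$ *Each of the two open boundary arcs cut off by a diagonal of $E$ contains a tip.*

Indeed, an innermost diagonal on that side (possibly the given one) cuts off a single quadrilateral, whose other two vertices are $E$-free.

So there are at least two tips. Every end of a tip lies on a diagonal of $D$, so there are at most three. We now find $\delta\in D$ such that the open arc $A$ cut off by $\delta$ on the side of the octagon contains no tip.

- If there are two tips, their four ends lie on at most three diagonals of $D$. So some $\delta\in D$ joins one tip to the other, and neither of its open arcs contains a whole tip.
- If there are three tips, $D$ pairs up their six ends, without crossings and without pairing the two ends of a tip. The only such pairing makes the tips and diagonals alternate around a hexagon. The octagon lies beyond one of the three diagonals; take this one as $\delta$.

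The polygon bounded by $\delta$ and $A$ consists of the octagon and some number $m\geq0$ of quadrilaterals, separated by $m$ diagonals. Hence $A$ contains $6+2m$ vertices, and at least six of them are $D$-free. Each of these six lies on a diagonal of $E$. By $(*)$, no diagonal of $E$ has both ends in $A$. Thus $|E|\ge6$, a contradiction. ∎

## 3. Chains as dissections, and the proof of Theorem A

Label the vertices of $\Pi$ cyclically by $1^-,1^+,\dots,n^-,n^+$. The *hull* of a block $\sigma$ is the convex hull of $\{i^-,i^+:i\in\sigma\}$. The hulls of the blocks of $P\in NC_n$ are disjoint. Write $H(P)$ for their union, so that $P\le Q$ if and only if $H(P)\subseteq H(Q)$.

The *chords* of $P$ are the segments $i^+j^-$, where $j$ is the cyclic successor of $i$ in its block ($j=i$ for a singleton). They are sides of the hulls, and each vertex of $\Pi$ lies on exactly one of them.

If $P\le Q$, each hull of $P$ lies in a hull of $Q$, so no chord of $P$ crosses a chord of $Q$. For a chain $F$, let $D(F)$ be the set of diagonals of $\Pi$ that are chords of members of $F$. Chords join vertices of opposite signs, so $D(F)$ is a dissection. The partitions $\mathbf 0$ and $\mathbf 1$ contribute no diagonals.

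*Proof of Theorem A.* The chord of $P$ at $i^+$ is a side of $\Pi$ exactly when the block of $i$ is a singleton or contains $i+1$. Hence $i^+$ is $D(F)$-free if and only if $i+1\in F_i$. Likewise, $i^-$ is $D(F)$-free if and only if $i-1\in F_i$. So (IV) says that $D(F)$ and $D(C)$ have no common free vertex. By Lemma 1, it suffices to show that (III) gives $D(F)$ a large cell.

Take $\sigma,\tau$ as in (III). Their hulls have no common vertex, and some chord $a$ of $\sigma$ separates two vertices of the hull of $\tau$. So $a$ crosses two chords $b,b'$ of $\tau$. In turn, $b$ separates the ends of $a$, so it crosses a second chord $a'$ of $\sigma$.

Since $F\cup\{P^+\}$ and $F\cup\{P^-\}$ are chains, none of these four chords crosses a diagonal of $D(F)$. As they are connected by crossings, they lie in a single cell. Their eight endpoints are distinct, so this cell is large. ∎

## 4. Proof of Theorem B

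### 4.1. Background

Let $L$ be a finite bounded graded poset of rank $r\geq1$. Let $Y(L)$ be the set of nondecreasing right-continuous step functions $x:\mathbb R\to L$ that start at $\mathbf 0$ and end at $\mathbf 1$. Give $x$ the coordinates
$$t_k=\min\{t:\operatorname{rk}x(t)\ge k\},\qquad 1\le k\le r.$$
The functions with values in a given maximal chain form a copy of the Euclidean cone $\{t_1\le\dots\le t_r\}$. We give $Y(L)$ the resulting length metric.

The *orthoscheme complex* $|L|$ is the part of $Y(L)$ where all $t_k$ lie in $[0,1]$. Its diagonal edge lies on the line $t_1=\dots=t_r$. The *diagonal link* $X(L)$ is the piecewise spherical complex given by $\sum t_k=0$ and $\sum t_k^2=1$. Thus
$$Y(L)=\mathbb R\times\operatorname{Cone}X(L).$$
Three properties follow directly from the coordinates.

1. A map $L\to L'$ that preserves order and rank, between posets of equal rank, induces a 1-Lipschitz map $Y(L)\to Y(L')$. Indeed, the induced map preserves coordinates on each cone.
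2. $Y(L\times L')=Y(L)\times Y(L')$.
3. If $x$ takes the values $P_0<\dots<P_m$, then near $x$ the space $Y(L)$ is locally isometric to $\prod_j Y([P_{j-1},P_j])$. Indeed, a nearby function still takes all these values, and its parts between consecutive ones vary independently.

We quote the following standard results.

- **Cones and joins** [BH, II.3.14, II.3.15]. A Euclidean cone is CAT(0) if and only if its base is CAT(1). A spherical join is CAT(1) if and only if its factors are. In particular, $Y(L)$ is CAT(0) if and only if $X(L)$ is CAT(1).
- **Short loops** [BH, II.5.4, II.1.4]. A finite piecewise spherical complex with CAT(1) vertex links is either CAT(1) or contains an isometrically embedded circle of length less than $2\pi$. A CAT(1) space has no closed local geodesic of length less than $2\pi$.
- **Buildings** [BH, II.10A; BM]. Let $S(V)$ be the lattice of subspaces of a finite vector space $V$. Then $X(S(V))$ is a spherical building, and is CAT(1). The subspaces spanned by subsets of a basis give an isometrically embedded Euclidean space in $Y(S(V))$, called an apartment. Any two points lie in an apartment.
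- **Braid groups** [BM, Proposition 8.3]. If $|NC_m|$ is CAT(0) for all $m\le n$, then $B_n$ is a CAT(0) group.

Write $Y_n=Y(NC_n)$ and $X_n=X(NC_n)$. For $x\in Y_n$, let $D(x)$ be the dissection given by the chain of values of $x$.

Let $V_n\subset\mathbb F_2^n$ be the subspace of vectors with coordinate sum zero. Define
$$\varphi:NC_n\to S(V_n),\qquad \varphi(P)=\operatorname{span}\{e_i+e_j : i,j\text{ lie in one block of }P\}.$$
This map preserves order and rank. For $n=2,3$ it is an isomorphism; for $n=3$, both lattices have exactly three elements of rank one.

### 4.2. The local structure

We use Kreweras's product decomposition of intervals [K] in the following form.

**Lemma 2.** *Let $P<Q$ be consecutive members of a chain $F$ in $NC_n$. Let $c$ range over the cells of $D(F)$ that lie in $H(Q)$ but not in $H(P)$, and let $c$ have $2k_c$ sides. Then $c$ is bordered by $k_c$ distinct blocks of $P$, and*
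$$[P,Q]\cong\prod_c NC_{k_c}.$$
*The partition corresponding to $(R_c)$ is obtained from $P$ by merging the blocks around each $c$ as prescribed by $R_c$.*

*Proof.* Near a vertex $i^\pm$, the set $H(R)$ is the angle between the side $i^-i^+$ and the chord of $R$ at that vertex. So the sides of $c$ are alternately chords of $P$ and chords of $Q$. Each of these chords of $P$ separates $c$ from the hull of its own block, so the $k_c$ blocks are distinct.

Given $R\in[P,Q]$, group these $k_c$ chords according to the hulls of $R$ that contain them. This gives $R_c\in NC_{k_c}$. No chord of $R$ crosses a side of $c$, so $H(R)\cap c$ is the union of the convex hulls of the groups. Hence $R\le R'$ if and only if $R_c\le R'_c$ for all $c$.

Conversely, given any $(R_c)$, add to $H(P)$ the convex hull of each group. The pieces have their vertices among those of $\Pi$ and are glued along whole sides, so the components of the union are convex. They are the hulls of a partition $R\in[P,Q]$ that induces the given $R_c$. ∎

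**Lemma 3.** *Let $x\in X_n$.*

(a) *Near $x$, the space $Y_n$ is locally isometric to a product of spaces $Y_k$ with $k<n$.*

(b) *If $D(x)$ has no large cell, then $\varphi:X_n\to X(S(V_n))$ is an isometric embedding near $x$.*

*Proof.* (a) Apply properties 2 and 3 and Lemma 2. The function $x$ takes at least three values, so each interval involved has rank less than $n-1$. Hence each $k_c<n$.

(b) Let $P<Q$ be consecutive values of $x$. For each cell $c$ of Lemma 2, choose one element from each block around $c$. These choices give linear maps $V_{k_c}\to\varphi(Q)$, and hence a map
$$\bigoplus_c V_{k_c}\longrightarrow \varphi(Q)/\varphi(P).$$
By Lemma 2, it sends $\bigoplus_c\varphi(R_c)$ onto $\varphi(R)/\varphi(P)$ for each $R\in[P,Q]$. In particular it is surjective. Both sides have dimension $\operatorname{rk}Q-\operatorname{rk}P$, so it is an isomorphism.

Since each $k_c\le3$, we have $NC_{k_c}\cong S(V_{k_c})$. So $\varphi:[P,Q]\to[\varphi(P),\varphi(Q)]$ is the direct sum map
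$$\prod_c S(V_{k_c})\longrightarrow S\Big(\bigoplus_c V_{k_c}\Big).$$
This map induces an isometric embedding of the spaces $Y$, because any two points of the source lie in a product of apartments, which maps isometrically onto an apartment. By property 3, $Y_n\to Y(S(V_n))$ is an isometric embedding near $x$. The same then holds for the diagonal links. ∎

### 4.3. Two retractions

**Lemma 4.** *Suppose that $Y_{n-1}$ is CAT(0). If $x,y\in Y_n$ and some vertex is both $D(x)$-free and $D(y)$-free, then there is only one geodesic from $x$ to $y$ in $Y_n$.*

*Proof.* After a rotation or reflection of $\{1,\dots,n\}$, we may assume that the vertex is $n^-$. Then $x,y\in Y(Z)$, where
$$Z=\{P\in NC_n:\ n\text{ is a singleton or lies in the block of }n-1\}.$$
Define $p,q:NC_n\to NC_{n-1}\times\{0<1\}$ as follows.

- For $p(P)$, delete $n$. The second coordinate is $1$ exactly when $n$ is not a singleton of $P$.
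- For $q(P)$, merge the blocks of $n-1$ and $n$, and then delete $n$. The second coordinate is $1$ exactly when $n-1$ and $n$ lie in one block of $P$.

The merge creates no crossing, since $n-1$ and $n$ are adjacent. Both maps preserve order and rank. On $Z$ they agree, and give an isomorphism $Z\cong NC_{n-1}\times\{0<1\}$. Off $Z$ their second coordinates differ.

So $p$ and $q$ induce 1-Lipschitz retractions $Y_n\to Y(Z)$ which agree *exactly* on $Y(Z)$. In particular $Y(Z)$ is isometrically embedded. It is isometric to $Y_{n-1}\times\mathbb R$, so its geodesics are unique.

Let $\gamma$ be a geodesic from $x$ to $y$ in $Y_n$. Then $p\gamma$ and $q\gamma$ are geodesics from $x$ to $y$ in $Y(Z)$, so $p\gamma=q\gamma$. Therefore $\gamma$ lies in $Y(Z)$, and it is the unique geodesic from $x$ to $y$ there. ∎

### 4.4. The induction

We show by induction that $Y_n$ is CAT(0) for $n\le7$. The space $Y_2$ is a line, and $Y_3$ is the product of a line and a tripod. Let $4\le n\le7$.

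By Lemma 3(a) and induction, each $x\in X_n$ has a CAT(0) neighbourhood in $Y_n$. So its link in $Y_n$ is CAT(1). That link is the join of a circle with the link of $x$ in $X_n$, so the latter is CAT(1) too.

Suppose that $X_n$ is not CAT(1). Then it contains an isometrically embedded circle $\Gamma$ of length less than $2\pi$. For some $x\in\Gamma$, the dissection $D(x)$ has a large cell. Otherwise, by Lemma 3(b), $\varphi$ would map $\Gamma$ to a closed local geodesic of length less than $2\pi$ in a spherical building.

Let $y$ be the point of $\Gamma$ opposite $x$. The two halves of $\Gamma$ are distinct geodesics from $x$ to $y$ in $X_n$, of length less than $\pi$. The straight segments from $x$ to $y$ in the flat sectors over these halves are therefore two distinct geodesics in $Y_n$.

But by Lemma 1, $D(x)$ and $D(y)$ have a common free vertex. This contradicts Lemma 4. Hence $X_n$ is CAT(1) and $Y_n$ is CAT(0).

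Finally, replacing each $t_k$ by the nearest point of $[0,1]$ defines a 1-Lipschitz retraction $Y_n\to|NC_n|$. So $|NC_n|$ embeds isometrically in $Y_n$, and is CAT(0). By [BM, Proposition 8.3], $B_n$ is a CAT(0) group for all $n\le7$. ∎

**Remark.** The bound in Theorem A is sharp. For $n=8$, let $F$ consist of the partition whose only non-singleton block is $\{1,3,5,7\}$. The blocks $\{1,5\}$ and $\{3,7\}$ give (III). Any maximal chain through the partition whose only non-singleton block is $\{2,4,6,8\}$ gives (IV). So the present argument does not decide whether $B_8$ is CAT(0).
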